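\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\title{Reduction numbers, degrees of generators and mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an ideal of analytic spread $\ell$ generated by polynomials of degree at most $d$ has reduction number at most $d^{\ell-1}-1$. This bound is sharp in every characteristic, and it depends neither on the number of variables nor on the number of generators. In an unmixed local ring containing a field, we bound all reduction numbers of any ideal of positive height by the sum of its mixed multiplicities. As an application, we prove that computing the reduction number of a homogeneous ideal is PSPACE-complete.
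\end{abstract}
\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a noetherian local ring with infinite residue field and let $I\subseteq\mm$ be an ideal. An ideal $J\subseteq I$ is a reduction of $I$ if $I^{r+1}=JI^r$ for some $r$. The smallest such $r$ is written $r_J(I)$. The dimension $\ell(I)$ of the fiber ring
$$F(I)=\bigoplus_{v\ge 0}I^v/\mm I^v$$
is the analytic spread of $I$, and the minimal reductions of $I$ are the reductions generated by $\ell(I)$ elements. The reduction number $r(I)$ is the least value of $r_J(I)$ on minimal reductions.

If $I$ is the maximal ideal of a standard graded algebra, then $F(I)$ is the algebra itself and its equations are given. In this case Trung [T1], building on Bresinsky and Hoa [BH], showed that $r(I)$ can be read off the reverse lexicographic generic initial ideal. Further algorithms are found in [T2], [HSS]. For a general ideal one must first find the equations of $F(I)$ by elimination, and the general degree bounds for Gr\"obner bases are doubly exponential in the number of variables [MM]. It is therefore natural to look for bounds on $r(I)$ which avoid these equations.

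Such bounds have been found for special classes of ideals. For an $\mm$-primary ideal $I\subseteq\mm^o$ of a Cohen-Macaulay ring of dimension $m$, Vasconcelos [V3, Theorem 2.45] proved
$$r(I)\le \max\{0,\ m\,e(I)/o-2m+1\},$$
and Rossi [R] gave a bound in terms of Hilbert coefficients for $m\le 2$. Hickel [H] bounded the degrees of equations of integral dependence over an $\mm$-primary ideal by its multiplicity. Ciuperc\u a [C] extended this to equimultiple ideals and deduced a bound for their reduction numbers in characteristic zero. Vasconcelos [V2] obtained estimates for certain classes of ideals of dimension one and two. In characteristic zero one also knows that $r(I)$ is less than the arithmetic degree of $F(I)$ [V1]. This last bound involves the embedded components of $F(I)$, which are hard to control.

We will give bounds for arbitrary ideals. Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over an infinite field of any characteristic, and let $\MM=(x_1,\ldots,x_n)$. The degree $\deg\pp$ of a prime ideal $\pp$ of $S$ is the degree of the projective closure of $V(\pp)$.

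\medskip
\noindent{\bf Theorem 2.3.} {\em Let $R=(S/\pp)_\MM$ for a prime ideal $\pp\subseteq\MM$. Let $I\neq 0$ be a proper ideal of $R$ generated by polynomials of degrees at most $d_1\ge d_2\ge\cdots$, and put $\ell=\ell(I)$. Then
$$r(I)<\deg\pp\cdot d_1\cdots d_{\ell-1}.$$}

In particular, $r(I)\le d^{\ell-1}-1$ for every non-zero proper ideal of $S_\MM$ generated by polynomials of degree at most $d$. The polynomials need not be homogeneous. We shall see that this value is attained for all $d,\ell\ge2$ over every infinite field.

Our second bound is intrinsic and holds for every reduction. Let $e_i(\mm|I)$ denote the mixed multiplicities of $\mm$ and $I$.

\medskip
\noindent{\bf Theorem 3.1.} {\em Let $R$ be an unmixed local ring of dimension $m$ which contains a field. Let $I$ be a proper ideal of positive height. For every reduction $J$ of $I$,
$$r_J(I)<e_0(\mm|I)+\cdots+e_{m-1}(\mm|I).$$}

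This gives a bound by multiplicities, as sought in [V2], with no restriction on $\dim R/I$ and no assumption on depth. For an $\mm$-primary ideal $I\subseteq \mm^o$ with $o\ge 2$ it yields $r_J(I)<e(I)/(o-1)$, in which the dimension no longer appears as a factor.

Theorem 2.3 also allows us to determine how hard it is to compute the reduction number.

\medskip
\noindent{\bf Theorem 4.4.} {\em Deciding whether $r(I)\le r$, for a homogeneous ideal $I$ of a standard graded $\QQ$-algebra and an integer $r$, is PSPACE-complete. It remains so in each of the following cases:

{\rm (i)} $I$ is the maximal ideal of an artinian algebra defined by quadrics;

{\rm (ii)} $I$ is an ideal of a polynomial ring generated by monomials and binomials of degree at most $7$.}
\medskip

The idea behind both bounds is to avoid the embedded components of $F(I)$ altogether. We write $F(I)$ as a quotient of a ring which is finite and torsion-free over a regular local ring, and we estimate the rank of this ring. For Theorem 3.1 we use the Rees algebra. For Theorem 2.3 we use the subalgebra of the Rees algebra generated by the generators of $I$ and $\dim R+1-\ell$ general linear forms. General projections and degrees of field extensions play a similar role in Jelonek's proof of the effective Nullstellensatz [J].

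There are four sections. Section 1 contains two lemmas on products of nilpotent elements. Section 2 proves the bound by degrees and its sharpness. Section 3 treats mixed multiplicities, and Section 4 treats complexity. The local rings whose ideals we study always have infinite residue field. Standard facts on reductions and multiplicities can be found in [HS].

\section{Finite algebras over regular local rings}

In characteristic zero the following lemma comes from the Cayley-Hamilton theorem and polarization, as in [V1], [H], [C]. To cover all characteristics we replace the characteristic polynomial by a product with a different element in each factor, in the manner of Benson's identity in invariant theory (see [Fo]). We also use two known facts. A noetherian local ring containing a field has a balanced big Cohen-Macaulay module (Hochster, see [BrH, 8.4.2 and 8.5.3]). Over a regular local ring such a module is flat [HH, 6.7].

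\begin{Lemma}
Let $(A,\nn)$ be a regular local ring containing a field. Let $C$ be a commutative $A$-algebra which is a finite torsion-free $A$-module of rank $e\ge1$. Then $(\sqrt{\nn C})^e\subseteq\nn C$.
\end{Lemma}

\begin{proof}
The elements of $C$ act on $C$ by commuting operators. Hence they can be triangularized simultaneously over a finite extension $L$ of the fraction field of $A$. The diagonal entries define $A$-algebra homomorphisms $\chi_1,\ldots,\chi_e\colon C\to L$. Their images generate a domain $A'\subseteq L$ which is finite over $A$.

Let $a_1,\ldots,a_e\in\sqrt{\nn C}$ and put
$$z=\prod_{i=1}^e\big(a_i\otimes1-1\otimes\chi_i(a_i)\big)\in C\otimes_AA'.$$
The $i$th factor maps the $i$th subspace of the invariant flag of $C\otimes_AL$ into the preceding one. So $z$ vanishes in $C\otimes_AL$. Therefore $z$ is annihilated by a non-zero element of $A$.

Choose a maximal ideal $\nn'$ of $A'$ of height $\dim A$ and a balanced big Cohen-Macaulay module $M$ over $A'_{\nn'}$. Every system of parameters of $A$ is one of $A'_{\nn'}$. Hence $M$ is flat over $A$. Since $C$ embeds in a free $A$-module, $C\otimes_AM$ is torsion-free over $A$. It follows that $z$ annihilates $C\otimes_AM$.

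Now $\chi_i(a_i)\in\sqrt{\nn A'}\subseteq\nn'$ for all $i$. Thus $a_1\cdots a_e$ annihilates
$$C\otimes_A(M/\nn'M)=(C/\nn C)\otimes_{A/\nn}(M/\nn'M).$$
As $M\ne\nn'M$, this is a non-zero free $C/\nn C$-module. So $a_1\cdots a_e\in\nn C$.
\end{proof}

The next lemma will be used to pass from domains to arbitrary rings.

\begin{Lemma}
Let $J\subseteq I$ be ideals of a ring $R$. Let $\pp_1,\ldots,\pp_q$ be ideals, not necessarily distinct, whose product is zero. Assume that $I^{e_j}\subseteq JI^{e_j-1}+\pp_j$ with $e_j\ge 1$ for $j=1,\ldots,q$. Then $I^e=JI^{e-1}$ for $e=e_1+\cdots+e_q$.
\end{Lemma}

\begin{proof}
Let $a_j\in I^{e_j}$. Choose $b_j\in JI^{e_j-1}$ with $a_j-b_j\in\pp_j$. Then $\prod_j(a_j-b_j)=0$. Every term in the expansion of this product other than $a_1\cdots a_q$ lies in $JI^{e-1}$. Hence so does $a_1\cdots a_q$.
\end{proof}

\section{Reduction number and degrees of generators}

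Let $\pp\subseteq\MM$ be a prime ideal of $S$. Put $D=S/\pp$, $R=D_\MM$ and $m=\dim D$, and let $L$ be the fraction field of $D$. Let $f_1,\ldots,f_\mu\in\MM$ satisfy $\deg f_i\le d_i$, where $d_1\ge\cdots\ge d_\mu\ge1$. We use the same letters for polynomials and for their images in $D$. Assume that $I=(f_1,\ldots,f_\mu)R$ is not zero, and put
$$\ell=\ell(I),\qquad s=m+1-\ell.$$

We will use B\'ezout's inequality in the following form (see [F, Example 12.3.1]). Let $X$ be a projective variety over any field and let $H_1,\ldots,H_q$ be hypersurfaces. Then the degrees of the irreducible components of $X\cap H_1\cap\cdots\cap H_q$ add up to at most $\deg X\cdot\prod\deg H_i$. Here the degree of a closed point is the degree of its residue field over the ground field.

First we construct the subalgebra of the Rees algebra to which Lemma 1.1 will be applied.

\begin{Lemma}
There are linear forms $y_1,\ldots,y_s\in S$ such that the subalgebra
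$$E=k[y_1,\ldots,y_s,f_1t,\ldots,f_\mu t]\subseteq D[t]$$
has dimension $m+1$ and $\dim E/(y_1,\ldots,y_s)E\le\ell$.
\end{Lemma}

\begin{proof}
Let $X\subseteq\PP^n$ be the projective closure of $V(\pp)$, with homogenizing variable $x_0$. Let $\Gamma\subseteq X\times\PP^{\mu-1}$ be the closure of the graph of the rational map $\varphi=(f_1:\cdots:f_\mu)$. It is irreducible of dimension $m$. Its fiber $\Gamma_0$ over the origin is $\Proj F(I)$, which has dimension $\ell-1$.

Let $L_0\subseteq L$ be the field generated over $k$ by the ratios of the non-zero $f_i$. The algebra $k[f_1t,\ldots,f_\mu t]$ maps onto $F(I)$. Hence $L_0$ has transcendence degree at least $\ell-1$.

We choose $y_1,\ldots,y_s$ one after the other so that:

(a) $y_i$ does not vanish on any irreducible component of $\Gamma\cap V(y_1,\ldots,y_{i-1})$ which is not contained in $\Gamma_0$;

(b) $y_i$ is transcendental over $L_0(y_1,\ldots,y_{i-1})$, unless $L$ is algebraic over this field.

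\noindent The origin is the only common zero of $x_1,\ldots,x_n$ in $\PP^n$, and these elements generate $L$. So each step excludes only finitely many proper subspaces of $S_1$, and the choice is possible because $k$ is infinite.

Since $(\ell-1)+s=m$, condition (b) shows that $L$ is algebraic over $L_0(y_1,\ldots,y_s)$. Thus $\dim E=m+1$. By (a), every component of $\Gamma\cap V(y_1,\ldots,y_s)$ either lies in $\Gamma_0$ or has dimension at most $m-s$. Hence
$$\dim\big(\Gamma\cap V(y_1,\ldots,y_s)\big)\le\ell-1.$$

Grade $E$ by the powers of $t$. Then $\Proj E\subseteq\mathbb A^s\times\PP^{\mu-1}$ is the closure of the image of the rational map $(y_1,\ldots,y_s;\varphi)$. Let $u_1,\ldots,u_s$ be the coordinates of $\mathbb A^s$. Let $W\subseteq\mathbb A^s\times\Gamma$ be defined by the equations $y_i=u_ix_0$. As $X$ is projective, the image of $W$ in $\mathbb A^s\times\PP^{\mu-1}$ is closed. So it contains $\Proj E$. The fiber of $W$ over $u=0$ is $\Gamma\cap V(y_1,\ldots,y_s)$. Therefore $\Proj(E/(y_1,\ldots,y_s)E)$ has dimension at most $\ell-1$.
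\end{proof}

The rank will be estimated by means of the following lemma. No separability is assumed.

\begin{Lemma}
Let $y_1,\ldots,y_s$ be linear forms. Let $g_1,\ldots,g_\ell$ be polynomials with $\deg g_i\le d_i$ and $g_\ell\notin\pp$. Assume that $L$ is algebraic over
$$K=k(y_1,\ldots,y_s,\ g_1/g_\ell,\ldots,g_{\ell-1}/g_\ell).$$
Then $[L:K]\le\deg\pp\cdot d_1\cdots d_{\ell-1}$.
\end{Lemma}

\begin{proof}
Denote the $m$ given generators of $K$ by $z_1,\ldots,z_m$. They are algebraically independent. So $D\otimes_kK$ is the coordinate ring of a variety of degree $\deg\pp$ over $K$. The multiplication map $D\otimes_kK\to L$ is surjective, since its image contains $D$ and is a field. Its kernel is a closed point $\xi$ of degree $[L:K]$.

The local ring at $\xi$ is a localization of $L\otimes_kK$. It can be identified with the localization of the polynomial ring $L[Z_1,\ldots,Z_m]$, $Z_i=1\otimes z_i$, at the ideal $(Z_1-z_1,\ldots,Z_m-z_m)$. Hence its maximal ideal is generated by the elements
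$$y_i\otimes1-1\otimes y_i\quad(i\le s),\qquad g_i\otimes1-g_\ell\otimes(g_i/g_\ell)\quad(i<\ell).$$
These are polynomials over $K$ of degrees at most $1$ and $d_i$, respectively, and $\xi$ is an isolated point of their common zeros on the variety. The conclusion follows from B\'ezout's inequality over $K$.
\end{proof}

\begin{Theorem}
With the above notation,
$$r(I)<\deg\pp\cdot d_1\cdots d_{\ell-1}.$$
More precisely, this bound holds for $r_J(I)$, where $J$ is generated by $\ell$ suitable $k$-linear combinations of $f_1,\ldots,f_\mu$.
\end{Theorem}

\begin{proof}
Take $y=y_1,\ldots,y_s$ and $E$ as in Lemma 2.1. Then $E/(y)E$ is a standard graded $k$-algebra of dimension at most $\ell$. So there are $k$-linear combinations $g_1,\ldots,g_\ell$ of the $f_i$ such that
$$\overline E=E/(y,g_1t,\ldots,g_\ell t)E$$
has finite length. By row operations on the matrix of coefficients we may assume that $g_i$ is a combination of $f_i,\ldots,f_\mu$. Then $\deg g_i\le d_i$.

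Put $E'=E\otimes_{k[y]}k[y]_{(y)}$. Every graded piece of $E'$ is finite over $k[y]_{(y)}$. By Nakayama's lemma, $E'_v=\sum_i(g_it)E'_{v-1}$ for large $v$. Hence $E'$ is finite over $k[y]_{(y)}[g_1t,\ldots,g_\ell t]$. Since $E$ has transcendence degree $m+1=s+\ell$, the elements $y_1,\ldots,y_s,g_1t,\ldots,g_\ell t$ are algebraically independent.

Let $(A,\nn)$ be the localization of $k[y,g_1t,\ldots,g_\ell t]$ at the ideal generated by these elements, and let $C$ be the corresponding localization of $E$. Then $A$ is regular, $C$ is a domain which is finite over $A$, and $C/\nn C=\overline E$. Let $K$ be the field of Lemma 2.2. The fraction field of $A$ is $K(g_\ell t)$, and that of $C$ is contained in $L(t)=L(g_\ell t)$. So the rank $e$ of $C$ over $A$ satisfies
$$e\le[L:K]\le\deg\pp\cdot d_1\cdots d_{\ell-1}.$$

The elements $f_it$ are nilpotent in $\overline E$. By Lemma 1.1 every product of $e$ of them vanishes there, that is, $\overline E_e=0$. The natural map $E\to R[It]/\mm R[It]=F(I)$ is surjective and sends $y$ to zero. Hence $I^e=JI^{e-1}+\mm I^e$ for $J=(g_1,\ldots,g_\ell)$, and so $I^e=JI^{e-1}$. As $J$ has $\ell$ generators, it is a minimal reduction, and $r(I)\le r_J(I)<e$.
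\end{proof}

For an arbitrary affine algebra the bound is still singly exponential in the number of variables.

\begin{Corollary}
Let $P\subseteq\MM$ be any ideal of $S$ and let $I$ be a proper ideal of $R=(S/P)_\MM$. Assume that $P$ and $I$ are generated by polynomials of degree at most $d$, where $d\ge3$. Then $r(I)<d^{3n}$.
\end{Corollary}

\begin{proof}
Let $\pp_1,\ldots,\pp_q$ be the minimal primes of $P$ contained in $\MM$. Cut $\mathbb A^n$ by the generators of $P$ one at a time. By B\'ezout's inequality, the sum of $d^{\dim Z}\deg Z$ over the components $Z$ never increases. Hence $\sum_j\deg\pp_j\le d^n$. Put $e_j=d^{n-1}\deg\pp_j$.

Let $J$ be generated by $\ell=\ell(I)$ linear combinations of the given generators of $I$. The condition
$$I^{e_j}\subseteq JI^{e_j-1}+\pp_jR$$
says that a certain linear map to $F(I(R/\pp_jR))_{e_j}$ is surjective. So it is an open condition on the coefficients of the combinations. It holds trivially if $I\subseteq\pp_jR$. Otherwise it holds for some coefficients by Theorem 2.3, because $\ell(I(R/\pp_jR))\le\ell\le n$. Thus we can choose $J$ so that it holds for all $j$.

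By Koll\'ar's effective Nullstellensatz [K, Theorem 1.5], applied to the homogenized generators, $(\sqrt P)^{d^{n+1}}\subseteq P$. Hence $(\pp_1\cdots\pp_q)^{d^{n+1}}R=0$. Lemma 1.2 now gives
$$r_J(I)<d^{n+1}\sum_je_j\le d^{3n}.\qedhere$$
\end{proof}

The following example shows that Theorem 2.3 is sharp for polynomial rings and equal degrees.

\smallskip
\noindent{\em Example.} Let $d,\ell\ge2$. In $k[x_1,\ldots,x_\ell]$ consider the forms
$$g_1=x_1^d,\qquad g_i=x_i^d-x_1^{d-1}x_{i+1}\quad(1<i<\ell),\qquad g_\ell=x_\ell^d,\qquad h=x_1^{d-1}x_2.$$
Let $I=(g_1,\ldots,g_\ell,h)$. Since the generators have the same degree, $F(I)\cong k[g_1,\ldots,g_\ell,h]$.

The fraction field of this ring contains $x_2/x_1=h/g_1$, and then successively $x_{i+1}/x_1=(x_i/x_1)^d-g_i/g_1$. So it is the fraction field of the $d$th Veronese subring. As $g_1,\ldots,g_\ell$ is a regular sequence, this field has degree $d^\ell/d$ over $k(g_1,\ldots,g_\ell)$. Therefore $F(I)$ is a hypersurface ring of dimension $\ell$ and degree $d^{\ell-1}$. Modulo any linear system of parameters it becomes $k[T]/(T^{d^{\ell-1}})$. Hence
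$$r(I)=d^{\ell-1}-1.$$
Adjoining further variables does not change $F(I)$.

\section{Reduction number and mixed multiplicities}

Let $(R,\mm)$ be a local ring of dimension $m$. Recall that $R$ is {\it unmixed} if $\dim\widehat R/\pp=m$ for every associated prime $\pp$ of its completion. Cohen-Macaulay rings and excellent local domains are unmixed.

For a proper ideal $I$ of positive height, let $\NN=(\mm,It)$ be the maximal graded ideal of the Rees algebra $R[It]$. Let $\varepsilon(I)$ denote the multiplicity of $R[It]_\NN$. By a formula of Verma [Ve],
$$\varepsilon(I)=e_0(\mm|I)+\cdots+e_{m-1}(\mm|I).$$
Here the mixed multiplicities are defined by the fact that, for large $u$ and $v$, the length of $\mm^uI^v/\mm^{u+1}I^v$ is a polynomial with leading form
$$\sum_{i=0}^{m-1}\frac{e_i(\mm|I)}{(m-1-i)!\,i!}\,u^{m-1-i}v^i.$$

\begin{Theorem}
Let $R$ be an unmixed local ring containing a field. Let $I$ be a proper ideal of positive height. Then $r_J(I)<\varepsilon(I)$ for every reduction $J$ of $I$.
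\end{Theorem}

\begin{proof}
Both numbers are unchanged by completion, so we may assume that $R$ is complete. The associated primes of $R[It]$ are the contractions of the ideals $\pp R[t]$, where $\pp$ is an associated prime of $R$. The corresponding factor rings are the Rees algebras of the non-zero ideals $I(R/\pp)$. Their localizations at $\NN$ are excellent domains of dimension $m+1$. Hence all associated primes of the completion $C$ of $R[It]_\NN$ have dimension $m+1$.

The elements of $It$ are integral over the ideal $(Jt)$. So $(\mm,Jt)$ is a reduction of $\NN$. Choose elements $z_0,\ldots,z_m\in(\mm,Jt)C$ which generate a reduction of $\NN C$. Let $k$ be a coefficient field of $C$ and put $A=k[[z_0,\ldots,z_m]]$. Then $A$ is regular and $C$ is finite and torsion-free over $A$. Its rank is the multiplicity of $(z_0,\ldots,z_m)C$, which equals $e=\varepsilon(I)$. By Lemma 1.1,
$$\NN^eC\subseteq(z_0,\ldots,z_m)C\subseteq(\mm,Jt)C.$$
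Thus the graded artinian ring $C/(\mm,Jt)C=R[It]/(\mm,Jt)$ vanishes in degree $e$. This means that $I^e=JI^{e-1}+\mm I^e$. Hence $I^e=JI^{e-1}$.
\end{proof}

The first consequence is a version of the theorems of Hickel [H] and Ciuperc\u a [C] for ideals which need not be equimultiple.

\begin{Corollary}
Let $R$ be as in Theorem 3.1 and let $J$ be a proper ideal of positive height. Then every element of the integral closure of $J$ satisfies an equation of integral dependence over $J$ of degree $\varepsilon(J)$.
\end{Corollary}

\begin{proof}
Let $x$ be integral over $J$ and put $I=(J,x)$. Then $R[It]$ is finite over $R[Jt]$, and the two rings become equal after inverting a non-zerodivisor of $J$. So $(\mm,Jt)$ has the same multiplicity on both. Since it generates a reduction of $\NN$, we get $\varepsilon(I)=\varepsilon(J)$. Denote this number by $e$. By Theorem 3.1,
$$x^e\in JI^{e-1}=Jx^{e-1}+J^2x^{e-2}+\cdots+J^e.\qedhere$$
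\end{proof}

\begin{Corollary}
Let $R$ be as in Theorem 3.1, with $m\ge1$. Let $I$ be an $\mm$-primary ideal, $J$ a reduction of $I$, and $o$ the largest integer with $I\subseteq\mm^o$.

{\rm (i)} If $o\ge2$, then $r_J(I)<e(I)/(o-1)$.

{\rm (ii)} If $R$ is regular of dimension two, then $r_J(I)\le o$.
\end{Corollary}

\begin{proof}
Mixed multiplicities of $\mm$-primary ideals do not decrease when the ideals are made smaller [HS, Chapter 17]. Hence
$$e(I)\ge e_i(\mm^o|I)=o^{m-i}e_i(\mm|I).$$
Summing over $i<m$ we obtain $\varepsilon(I)\le e(I)(o^{-1}+\cdots+o^{-m})$, which gives (i). In case (ii) we have $e_0(\mm|I)=1$ and $e_1(\mm|I)=o$.
\end{proof}

\noindent{\em Remark.} If $m=1$, then $\varepsilon(I)=e(R)$, and the bound of Theorem 3.1 is attained by the maximal ideal of a plane curve singularity. The ideal in the example of Section 2 is a reduction of $(x_1,\ldots,x_\ell)^d$. It has
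$$r(I)=d^{\ell-1}-1,\qquad\varepsilon(I)=1+d+\cdots+d^{\ell-1}.$$
So Theorem 3.1 is asymptotically sharp in every dimension. We do not determine the exact optimum for $m\ge2$, and our proof does not cover rings which contain no field.

\section{Complexity of the reduction number}

In this section $k=\QQ$. The input consists of forms $p_1,\ldots,p_q$ and $f_1,\ldots,f_\mu$ of positive degrees in $S$. Their coefficients are integers written in binary, and their exponents are written in unary. We put $P=(p_1,\ldots,p_q)$ and consider the ideal $I$ generated by $f_1,\ldots,f_\mu$ in $(S/P)_\MM$.

Corollary 2.4 reduces the computation of $r(I)$ to linear algebra on matrices of singly exponential size. Such computations can be done in polynomial space, as in Mayr's treatment of the membership problem for homogeneous ideals [M]. We use the fact that iterated products and ranks of integer matrices can be computed in space polylogarithmic in the size of the input [B], [IMR].

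\begin{Proposition}
The numbers $\ell(I)$ and $r(I)$ can be computed in polynomial space.
\end{Proposition}

\begin{proof}
Let $d$ be the maximum of $3$ and the degrees of the given forms, and put $N=d^{3n}$. Let $u=(u_{ij})$ be an $n\times\mu$ matrix of indeterminates and let $g_i=\sum_ju_{ij}f_j$. For $0\le s\le n$ and $1\le v\le N$, let $h(s,v)$ be the dimension of the degree $v$ part of
$$\big(F(I)\otimes_\QQ\QQ(u)\big)/(g_1,\ldots,g_s),$$
where the $g_i$ are viewed as linear forms. The generic rank of a matrix is the largest rank of its specializations. So, as in [T1, Lemma 4.2], $h(s,v)=0$ if and only if $I^v=JI^{v-1}$ for some ideal $J\subseteq I$ generated by $s$ elements. By Corollary 2.4,
$$\ell(I)=\min\{s\mid h(s,N)=0\},\qquad r(I)+1=\min\{v\le N\mid h(\ell(I),v)=0\}.$$
The counters $s$ and $v$ have polynomially many bits. It remains to compute $h(s,v)$.

Let $U$ be the space of polynomials of degree at most $vd$. Let $W\subseteq U$ be spanned by those products $x^\beta p_i$, and those products $x^\gamma f^\alpha$ with $\gamma\ne0$ and $|\alpha|=v$, which lie in $U$. Since all the data are homogeneous,
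$$W=U\cap\big(P+\MM(f_1,\ldots,f_\mu)^v\big).$$
Therefore, with spans taken over $\QQ(u)$,
$$h(s,v)=\dim\big(W+\langle f^\alpha:|\alpha|=v\rangle\big)-\dim\big(W+\langle g_if^\alpha:i\le s,\ |\alpha|=v-1\rangle\big).$$

We have $\dim U\le(Nd+1)^n$, and there are at most $(N+1)^\mu$ exponents $\alpha$. So these two dimensions are ranks of matrices of singly exponential size. Their entries are polynomials of degree at most one in $u$, whose integer coefficients have exponentially many bits. These coefficients are entries of iterated products of the matrices of multiplication by the given forms, truncated to $U$.

Every minor is a polynomial in $u$ of degree less than some $M$, with coefficients of absolute value less than some $H$. Here $M$ and $\log H$ have explicit singly exponential bounds. Number the indeterminates as $u_1,u_2,\ldots$ and substitute $u_j=b^{M^j}$, where $b$ is the least power of $2$ exceeding $H+1$. Distinct monomials of a minor become distinct powers of $b$. Hence a non-zero minor remains non-zero, and the ranks are preserved.

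We are left with integer matrices of singly exponential total size. Their ranks can be computed in polynomial space, if every bit of an intermediate result is recomputed when it is needed.
\end{proof}

For the lower bound we encode computations by binomials, following the idea of [MM]. Related hardness results for ideal membership and for Hilbert polynomials are found in [M], [BL]. Since the reduction number is affected by all monomials of a given degree, we must control the computation from every starting configuration.

Let $V_0,\ldots,V_\nu$ be disjoint finite sets of variables with union $V$. Let $G_1,\ldots,G_p$ be monomials or binomials such that each $G_j$ is bilinear in $V_0$ and some $V_{i(j)}$, $i(j)\ge1$. We consider the artinian algebra
$$A=\QQ[V]\big/\big((V_0)^2+\cdots+(V_\nu)^2+(G_1,\ldots,G_p)\big).\eqno(*)$$
It vanishes in degrees greater than $\nu+1$.

\begin{Lemma}
Deciding whether $A_{\nu+1}=0$ for an algebra of the form $(*)$ is PSPACE-hard.
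\end{Lemma}

\begin{proof}
By a program on $\nu$ bits we mean a finite set of instructions of the following kind. An instruction $q$ either halts, or reads a specified bit $i$. In the second case, according to the value $a$ read, it writes a value $a'$ on this bit and passes to an instruction $q'$. A configuration consists of an instruction and a string of $\nu$ bits.

Fix a deterministic Turing machine which works in polynomial space, and an input $\omega$. Encode the configurations of the machine by strings $c\in\{0,1\}^\lambda$, where $\lambda$ is polynomial in the length of $\omega$. Let $c_\omega$ be the initial one. One step of the machine is computed by a Boolean circuit of polynomial size. Add a counter $z$ with $\lambda$ bits and consider the following loop.

\smallskip
{\em If $c$ is accepting, halt. Otherwise, if $z=2^\lambda-1$, replace $(c,z)$ by $(c_\omega,0)$. Otherwise apply the circuit to $c$ and increase $z$ by one. Repeat.}
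\smallskip

We evaluate all gates on auxiliary bits, each of which is written before it is read. In this way the loop becomes a program of polynomial size whose body contains no cycle. From any configuration the program halts or reaches the top of the loop. From there it halts or eventually resets to $(c_\omega,0)$. After the reset it halts if and only if $\omega$ is accepted, because an accepting run has at most $2^\lambda$ configurations. Thus $\omega$ is accepted if and only if the program halts from every configuration.

Let $V_0$ have one variable $v_q$ for each instruction $q$, and let $V_i=\{v_{i,0},v_{i,1}\}$ for $i=1,\ldots,\nu$. As the $G_j$ we take the binomial $v_qv_{i,a}-v_{q'}v_{i,a'}$ for each transition, and the monomials $v_qv_{1,0}$, $v_qv_{1,1}$ for each halting instruction $q$.

The monomials of degree $\nu+1$ outside $\sum_i(V_i)^2$ correspond to the configurations. In this degree the relations identify each configuration with its successor and make the halting configurations zero. So $\dim A_{\nu+1}$ is the number of connected components of the transition graph which contain no halting configuration. Since the program is deterministic, the component of a halting configuration consists exactly of the configurations which lead to it. Hence $A_{\nu+1}=0$ if and only if $\omega$ is accepted.
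\end{proof}

Next we transfer this problem to ideals of a polynomial ring. Given an algebra $(*)$, take new variables $w,z,a_0,\ldots,a_\nu,b_0,\ldots,b_\nu$. Let $J$ be generated by the $2\nu+3$ squares $w^2,a_i^2,b_i^2$. Let $I$ be generated by $J$ and the forms
$$Y_v=zw\,a_ib_i\,v\quad(v\in V_i,\ 0\le i\le\nu),\qquad B_j=z\,a_0b_0\,a_{i(j)}b_{i(j)}\,G_j\quad(1\le j\le p).$$
All these generators are monomials or binomials of degree at most $7$.

\begin{Lemma}
We have $r(I)\le\nu$ if and only if $A_{\nu+1}=0$.
\end{Lemma}

\begin{proof}
Say that $Y_v$ occupies the index $i$ if $v\in V_i$, and that $B_j$ occupies the indices $0$ and $i(j)$. The product of two generators which occupy a common index $i$ lies in $\mm a_i^2b_i^2\subseteq\mm I^2$. Moreover,
$$G_j(Y)=z\,w^2B_j\in\mm I^2,$$
where $G_j(Y)$ is obtained by substituting $Y_v$ for $v$. So the $Y_v$ and $B_j$ are nilpotent in $F(I)$, and $J$ is a reduction of $I$. A non-zero product of these elements which involves some $B_j$ has at most $\nu$ factors. Hence $I^{\nu+1}/(JI^\nu+\mm I^{\nu+1})$ is a quotient of $A_{\nu+1}$.

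Let $T$ be a set of $2\nu+3$ new variables. We claim that there is a surjection $F(I)\to A[T]$ which sends $Y_v$ to $v$, $B_j$ to $0$, and the generators of $J$ to the variables $T$.

The claim implies the lemma. Indeed, it gives $\ell(I)=2\nu+3$, so $J$ is a minimal reduction. If $A_{\nu+1}=0$, then $r(I)\le r_J(I)\le\nu$. On the other hand, every minimal reduction of $I$ maps to a linear system of parameters of $A[T]$, and the quotient of $A[T]$ by such a system is isomorphic to $A$. So $r(I)>\nu$ if $A_{\nu+1}\ne0$.

To prove the claim, let $\Phi$ be a relation of degree $e$ of $F(I)$. Then there is a vanishing linear combination of terms
$$(\text{monomial})\cdot(\text{product of $e$ generators of $I$})$$
in which the terms with monomial $1$ make up $\Phi$. Give the polynomial ring the multigrading which records the exponents of $w,z,a_i,b_i$ and the total degree in each $V_i$. All generators of $I$ are homogeneous for it.

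Products which involve some $B_j$, or two $Y_v$ with the same index, are sent to zero in $A[T]$. So we need only consider the multidegree of a product $\tau\prod_{i\in C}Y_{v_i}$. Here $C\subseteq\{0,\ldots,\nu\}$, $v_i\in V_i$, and $\tau$ is a product of $e-|C|$ generators of $J$. This multidegree determines $C$ and $\tau$.

Consider any term of this multidegree. Its factors $Y_v$ and its factors $B_j$ occupy disjoint subsets $C_1$ and $C_2$ of $C$, each index once. Each generator $a_i^2$ or $b_i^2$ occurs at most as often as in $\tau$. The generator $w^2$ occurs at most $(|C|-|C_1|)/2$ times more than in $\tau$. Counting the generators in the term, we get
$$e\le|C_1|+\frac{|C_2|}2+(e-|C|)+\frac{|C|-|C_1|}2=e-\frac{|C|-|C_1|-|C_2|}2.$$
Hence $C=C_1\cup C_2$, and all the above estimates are equalities.

If $C_2$ is empty, the term has the form $\tau\prod_{i\in C}Y_{v_i'}$, with monomial $1$. Otherwise exactly one $B_j$ occurs, because every $B_j$ occupies $0$. Then the monomial is $z$, and the term equals
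$$\tau\,G_j(Y)\prod_{i\in C_1}Y_{v'_i}.$$
The products $\prod_{i\in C}Y_{v_i'}$ are distinct monomials, so they are linearly independent. It follows that the part of $\Phi$ in this multidegree lies in the ideal generated by the formal expressions $G_j(Y)$. Thus it is sent to zero in $A[T]$, which proves the claim.
\end{proof}

\begin{Theorem}
Deciding whether $r(I)\le r$, for a homogeneous ideal $I$ of a standard graded $\QQ$-algebra and an integer $r$, is PSPACE-complete. It remains so in each of the following cases:

{\rm (i)} $I$ is the maximal ideal of an artinian algebra defined by quadrics;

{\rm (ii)} $I$ is an ideal of a polynomial ring generated by monomials and binomials of degree at most $7$.
\end{Theorem}

\begin{proof}
The problem lies in PSPACE by Proposition 4.1. The reduction number of the maximal ideal of a standard graded artinian algebra is its largest non-vanishing degree. So Lemma 4.2 gives the hardness of (i). Lemmas 4.2 and 4.3 give the hardness of (ii).
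\end{proof}

\section*{References}

\noindent [B] A.~Borodin, On relating time and space to size and depth, SIAM J. Comput. 6 (1977), 733--744.\par
\noindent [BH] H.~Bresinsky and L.~T.~Hoa, On the reduction number of some graded algebras, Proc. Amer. Math. Soc. 127 (1999), 1257--1263.\par
\noindent [BrH] W.~Bruns and J.~Herzog, Cohen-Macaulay Rings, revised edition, Cambridge University Press, 1998.\par
\noindent [BL] P.~B\"urgisser and M.~Lotz, The complexity of computing the Hilbert polynomial of smooth equidimensional complex projective varieties, arXiv:cs/0502044.\par
\noindent [C] C.~Ciuperc\u a, Reduction numbers of equimultiple ideals, available from the author's web page at North Dakota State University.\par
\noindent [Fo] J.~Fogarty, On Noether's bound for polynomial invariants of a finite group, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.\par
\noindent [F] W.~Fulton, Intersection Theory, second edition, Springer, 1998.\par
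\noindent [HSS] A.~Hashemi, M.~Schweinfurter and W.~M.~Seiler, Deterministically computing reduction numbers of polynomial ideals, arXiv:1404.1721.\par
\noindent [H] M.~Hickel, Fonction asymptotique de Samuel des sections hyperplanes et multiplicit\'e, J. Pure Appl. Algebra 214 (2010), 634--645.\par
\noindent [HH] M.~Hochster and C.~Huneke, Infinite integral extensions and big Cohen-Macaulay algebras, Ann. of Math. 135 (1992), 53--89.\par
\noindent [HS] C.~Huneke and I.~Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.\par
\noindent [IMR] O.~Ibarra, S.~Moran and L.~Rosier, A note on the parallel complexity of computing the rank of order $n$ matrices, Inform. Process. Lett. 11 (1980), 162.\par
\noindent [J] Z.~Jelonek, On the effective Nullstellensatz, Invent. Math. 162 (2005), 1--17.\par
\noindent [K] J.~Koll\'ar, Sharp effective Nullstellensatz, J. Amer. Math. Soc. 1 (1988), 963--975.\par
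\noindent [M] E.~W.~Mayr, Some complexity results for polynomial ideals, J. Complexity 13 (1997), 303--325.\par
\noindent [MM] E.~W.~Mayr and A.~R.~Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, Adv. Math. 46 (1982), 305--329.\par
\noindent [R] M.~E.~Rossi, A bound on the reduction number of a primary ideal, Proc. Amer. Math. Soc. 128 (2000), 1325--1332.\par
\noindent [T1] N.~V.~Trung, Gr\"obner bases, local cohomology and reduction number, Proc. Amer. Math. Soc. 129 (2001), 9--18; arXiv:math/0210079.\par
\noindent [T2] N.~V.~Trung, Constructive characterization of the reduction numbers, Compositio Math. 137 (2003), 99--113.\par
\noindent [V1] W.~V.~Vasconcelos, The reduction number of an algebra, Compositio Math. 104 (1996), 189--197.\par
\noindent [V2] W.~V.~Vasconcelos, Multiplicities and reduction numbers, Compositio Math. 139 (2003), 361--379.\par
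\noindent [V3] W.~V.~Vasconcelos, Integral Closure, Springer, 2005.\par
\noindent [Ve] J.~K.~Verma, Multigraded Rees algebras and mixed multiplicities, J. Pure Appl. Algebra 77 (1992), 219--228.

\end{document}
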